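\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\em #1.} }{\hfill$\Box$\par\medskip}

\begin{document}
\title{A local accessibility inequality for finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a sharp inequality for splittings of finitely generated groups that contains Weidmann's $(k,C)$-acylindrical accessibility but requires neither uniform constants nor finite stabilizers. We also find the exact maximal number of edges with group of order greater than $C$ when segments with more than $k$ edges have stabilizers of order at most $C$.
\end{abstract}

\section*{Introduction}

By Grushko's theorem a group generated by $n$ elements is a free product of at most $n$ non-trivial groups. For groups that are only assumed to be finitely generated there are two classical extensions to splittings with non-trivial edge groups.

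\medskip\noindent 1) Linnell \cite{L} bounds the sum of the reciprocal orders of the edge groups of a reduced splitting over finite groups in terms of $n$. Dunwoody gave a proof by foldings \cite{Du2} and showed that the number of edges itself need not be bounded \cite{Du1}.

\medskip\noindent 2) Sela \cite{Se} bounds the number of edges if long segments of the Bass--Serre tree have trivial stabilizers. Weidmann \cite{W1} made this bound explicit, and Delzant \cite{De} allowed finite stabilizers for finitely presented groups.

\medskip Let $\mathbb A$ be a graph of groups with underlying graph $A$, fundamental group $G$ and Bass--Serre tree $T$. We count unoriented edges. For a segment $\sigma\subset T$ let $G_\sigma$ be its pointwise stabilizer and $pl(\sigma)$ the number of edges in its projection to $A$. A vertex of $A$ is {\em redundant} if it has valence 2 and both boundary monomorphisms are onto, and $\mathbb A$ is {\em weakly reduced} if it has no such vertex. Weidmann \cite{W2} united the two results above. If $\mathbb A$ is minimal and weakly reduced, $k\ge1$, and $|G_\sigma|\le C$ whenever $pl(\sigma)>k$, he shows that $\#EA\le(2k+1)C(n-1)$. His proof in fact gives
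\begin{equation}\label{weidmann}
\#EA\le(2k+1)\,2^{\lfloor\log_2C\rfloor}(n-1).
\end{equation}
Hill \cite{Hi} replaced the groups of order at most $C$ by a family $\mathcal P$ of subgroups in which chains have bounded length. He obtains the analogue of (\ref{weidmann}) if $\mathcal P$ is closed under taking subgroups. For other families he imposes closure conditions and assumes that $G$ is finitely presented.

We prove an inequality in which every edge has its own constants, and in which only the stabilizers that occur in $T$ play a role.

\medskip A {\em height function} assigns to the stabilizer $H$ of each non-degenerate segment a value $\ell(H)\in\{0,1,\dots,\infty\}$. It must be invariant under conjugation, satisfy $\ell(H')\ge\ell(H)+1$ whenever $H\lneq H'$, and vanish on the trivial group if that group occurs. One example is $\lfloor\log_2|H|\rfloor$. Another is the supremum of the lengths $j$ of chains $H_0\lneq\dots\lneq H_j=H$ of such stabilizers. We call an edge $e$ of $A$ {\em $(k,j)$-thin} if $\ell(G_\sigma)\le j$ for all segments $\sigma$ with $pl(\sigma)>k$ whose projection contains $e$.

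\begin{Theorem}\label{main}
Let $\mathbb A$ be a minimal splitting of a group generated by $n\ge1$ elements and $\ell$ a height function such that no redundant vertex has a group of finite height. Let $k_0,k_1,\ldots\ge1$ be real numbers such that $\lambda_j=(2k_j+1)2^j$ is non-decreasing. Let $m(e)$ be the least $j$ for which $e$ is $(k_j,j)$-thin. Then
$$\sum_{e\in EA}\frac1{\lambda_{m(e)}}\le n-1,$$
where edges for which there is no such $j$ are omitted.
\end{Theorem}

\begin{Corollary}\label{cor}
Let $\mathbb A$ be a minimal weakly reduced splitting of a group generated by $n\ge1$ elements, and let $k\ge1$.
\begin{enumerate}
\item Let $C_k(e)\in[1,\infty]$ be the supremum of $|G_\sigma|$ over the segments with $pl(\sigma)>k$ whose projection contains $e$. Then
$$\sum_{e\in EA}\frac1{C_k(e)}\le(2k+1)(n-1).$$
\item For any height function and any $\Lambda>0$, at most $\Lambda(n-1)$ edges $e$ are $(k_e,j_e)$-thin for some $k_e\ge1$ and $j_e$ with $(2k_e+1)2^{j_e}\le\Lambda$.
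\item If there is no chain $G_{\sigma_0}\lneq\dots\lneq G_{\sigma_{M+1}}$ with $pl(\sigma_{M+1})>k$, then $\#EA\le(2k+1)2^M(n-1)$.
\item If the edge groups lie in a family that is closed under conjugation and finite intersections and whose chains have length at most $M$, then $\#EA\le3\cdot2^M(n-1)$.
\end{enumerate}
\end{Corollary}

For (1) and (3) take $k_j=k$ and the two height functions above. For (2) take $\lambda_j=\max(\Lambda,3\cdot2^j)$. Part (4) follows from (3) with $k=1$.

Part (1) is the acylindrical form of Linnell's inequality. Applying (\ref{weidmann}) to one value of $C$ at a time gives it only up to a factor that is logarithmic in the largest finite $C_k(e)$. Part (4) shows, for example, that every finitely generated subgroup of $GL_d$ over a field is accessible over centralizers. Indeed a centralizer is determined by its linear span, so one may take $M=d^2-1$. For special groups accessibility over centralizers is due to Fioravanti, see the introduction of \cite{F}.

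Theorem~\ref{main} also removes finite presentability from Hill's main theorem and gives a bound in terms of the rank. Under his hypotheses a segment stabilizer that lies in a member of $\mathcal P$ belongs to $\mathcal P$, and we may give all other segment stabilizers infinite height.

\begin{Theorem}\label{equality}
Let $n\ge2$, let the $k_j$ in Theorem~\ref{main} be integers, and let $m_1,\dots,m_r\ge0$ be integers with $\sum_i2^{-m_i}=n-1$. Some $n$-generated virtually free group has a minimal weakly reduced splitting made of $r$ paths, the $i$-th of which consists of $2k_{m_i}+1$ edges that are $(k_{m_i},m_i)$-thin for $\ell=\lfloor\log_2|\cdot|\rfloor$. Hence Theorem~\ref{main} is sharp, and so is (\ref{weidmann}) for all integers $n\ge2$ and $k,C\ge1$.
\end{Theorem}

Acylindricity is more often defined by the ordinary length of segments. In that setting the uniform bound can be lowered.

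\begin{Theorem}\label{exact}
Let $n\ge2$ and $k,C\ge1$ be integers and $M=\lfloor\log_2C\rfloor$. Let $\mathbb A$ be a minimal splitting of a group generated by $n$ elements such that $|G_\sigma|\le C$ for all segments with more than $k$ edges. Then at most
$$2^{M+1}k(n-1)-\lceil k/2\rceil$$
edges of $\mathbb A$ have a group of order greater than $C$. This number is attained for all $n$, $k$ and $C$.
\end{Theorem}

Hill \cite{Hi} proved the bound $2^{M+1}k(n-1)$, and he proved Theorem~\ref{exact} for $C=1$. We rely on his examples in that case.

\medskip The idea of a weight that halves when an edge group grows comes from \cite{Du2} and \cite{W2}, and its use with chains of subgroups from \cite{Hi}. The cells below correspond to the forests used in \cite{W2} and \cite{Hi}. The difference is that we do not approximate $T$ by other trees. We work inside $T$, with full stabilizers, and study a single extremal configuration. This is why no finiteness assumption on the stabilizers is needed.

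Section~\ref{fold} contains the folding argument. We prove Theorem~\ref{main} in Section~\ref{proof} and the bound of Theorem~\ref{exact} in Section~\ref{large}. The examples are constructed in Section~\ref{examples}.

\section{Folding networks}\label{fold}

In this section $G$ acts on a tree $T$ without inversions and with finitely many orbits of edges. The action need not be minimal. We fix a height function $\ell$ and any $G$-invariant function $m:ET\to\{0,1,2,\dots\}$. We write $G_{xy}=G_x\cap G_y$.

For a non-degenerate segment $\sigma$ put $\ell(\sigma)=\ell(G_\sigma)$ and $m(\sigma)=\min_{e\subset\sigma}m(e)$. We call $\sigma$ {\em short} if $\ell(\sigma)>m(\sigma)$. Its {\em weight} is
$$w(\sigma)=2^{-\min\{\ell(\sigma),\,m(\sigma)+1\}}.$$
Degenerate segments have weight $0$, and $w(x,y)=w([x,y])$. The following properties are immediate for non-degenerate $\sigma$.
\begin{enumerate}
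\item[(a)] If $\tau\subset\sigma$ then $w(\tau)\le w(\sigma)$.
\item[(b)] Let $\sigma$ be not short and $\tau\subset\sigma$. Then $w(\sigma)=2^{-\ell(\sigma)}$. If $G_\tau\ne G_\sigma$ then $w(\tau)\le w(\sigma)/2$. If $G_\tau=G_\sigma$ and $\tau$ is non-degenerate then $w(\tau)=w(\sigma)$.
\item[(c)] If $\sigma'$ lies in a union of segments that are fixed by $G_\sigma$ and have weight at most $w(\sigma)$, then $w(\sigma')\le w(\sigma)$.
\end{enumerate}

A {\em network} consists of a non-empty invariant set $R\subset VT$ of {\em roots} and a finite list of {\em entries} $(x_i,y_i)\in R\times R$. The sets $\{gx_i,gy_i\}$ with $x_i\ne y_i$ are the {\em bridges}. We require that the graph with vertex set $R$ and the bridges as edges is connected. The weight of the network is $W=\sum_iw(x_i,y_i)$. We freely translate or reverse entries, and we call a bridge short if the segment it spans is short.

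A {\em frame} assigns to each root $x$ a subtree $F_x\ni x$, its {\em cell}, such that
\begin{enumerate}
\item $F_{gx}=gF_x$, and $P=\{(x,v)\mid x\in R,\ v\in VF_x\}$ has finitely many orbits;
\item $d(F_x,F_y)\le1$ for every bridge $\{x,y\}$.
\end{enumerate}
Its {\em volume} is $\sum_{(x,v)\in G\backslash P}w(x,v)$. Every network has a frame: let $P$ consist of the pairs $(x,x)$ and the translates of the pairs $(x_i,v)$ with $v\in[x_i,y_i]$.

\medskip We need only one kind of fold. Fix $(y,v)\in P$ with $v\ne y$. Call $(y',u)\in P$ {\em affected} if $y'=gy$ and $gv\in[y',u]$ for some $g\in G$. This condition determines the coset $gG_{yv}$. Let $z$ be a vertex such that either
\begin{enumerate}
\item[(i)] $z=v$, or
\item[(ii)] $z$ is a root fixed by $G_{yv}$, $w(z,v)\le w(y,v)$, and $(z,u)$ is an unaffected element of $P$ for all $u\in[z,v]$ with $u\ne v$. Moreover $w(z,v)<w(y,v)$, or $(z,v)$ is also an unaffected element of $P$.
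\end{enumerate}
Put $\rho(y',u)=(gz,u)$ for affected pairs and $\rho(p)=p$ for the others. The {\em transfer of $(y,v)$ to $z$} replaces $R$ by $R\cup Gz$ and $P$ by $\rho(P)$, and changes the list as follows. For each entry $(x_1,x_2)$ choose vertices $u_i\in F_{x_i}\cap[x_1,x_2]$ with $d(u_1,u_2)\le1$. Replace the entry by $(x_1',x_2')$, where $\rho(x_i,u_i)=(x_i',u_i)$. Then add the entry $(y,z)$.

\begin{Lemma}\label{transfer}
A transfer yields a network with a frame of strictly smaller volume, and $w(x_1',x_2')\le w(x_1,x_2)$ for every old entry.
\end{Lemma}

\begin{proof}
The map $\rho$ is well defined and equivariant. The unaffected part of a cell is a subtree containing its root. The branch that is moved to the cell of $gz$ is connected and contains $gv$, and this cell contains $g[z,v]$. So the new cells are subtrees containing their roots. The distance condition holds for $(x_1',x_2')$ by the choice of the $u_i$. It holds for $(y,z)$ because the vertex preceding $v$ on $[y,v]$ stays in the cell of $y$. Every new root, and every $x_i'\ne x_i$, is joined to the corresponding old root by a translate of $\{y,z\}$. So the new graph is connected.

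The segment $[x_1',x_2']$ lies in the union of $[x_1,x_2]$ and at most two segments $g[v,z]$ with $g[y,v]\subset[x_1,x_2]$. By (a) and (c) its weight is at most $w(x_1,x_2)$. In the same way $w(\rho(p))\le w(p)$ for $p\in P$. Finally, either $\rho$ lowers the weight of $(y,v)$ or it identifies the orbit of $(y,v)$ with another orbit. As $w(y,v)>0$ the volume drops.
\end{proof}

\begin{Lemma}\label{dichotomy}
Let a network with root set $R$ and weight $W$ be given. There is a network of weight at most $W$, with root set containing $R$, that either has a short bridge, or has no short bridge and has a frame with pairwise disjoint cells.
\end{Lemma}

\begin{proof}
Suppose that no network of weight at most $W$ with root set containing $R$ has a short bridge. Choose among these networks and their frames one of least volume. This is possible because all weights are integer multiples of $2^{-1-\max m}$. By Lemma~\ref{transfer} every transfer increases the weight of the network.

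\smallskip\noindent{\bf Step 1.} {\em Let $\{x,y\}$ be a bridge and $v\in F_y\cap[x,y]$ a vertex with $d(v,F_x)\le1$. Then $G_{xv}=G_{xy}$ and $v\notin F_x$.}

We may assume that $(x,y)$ is an entry. Put $H=G_{xy}$. In the transfers below we use for this entry $u_2=v$ and the vertex $u_1$ of $F_x$ closest to $v$, which lies on $[x,v]$. Suppose first that $G_{xv}\ne H$, so that $v\ne y$.

If $G_{yv}\ne H$, transfer $(y,v)$ to $v$. The entry $(x,y)$ becomes $(x',v)$ with $x'\in[x,v]$, and $(y,v)$ is added. By (a) and (b) both have weight at most $w(x,y)/2$, a contradiction.

If $G_{yv}=H$, then $w(x,v)<w(y,v)$ by (b). Affected pairs have weight at least $w(y,v)$, so no pair $(x,u)$ with $u\in[x,v]$ is affected. We can thus transfer $(y,v)$ to $x$. The entry $(x,y)$ becomes $(x,x)$ and $(y,x)$ is added, again a contradiction.

Hence $G_{xv}=H$. Suppose now that $v\in F_x$. By symmetry $G_{yv}=H$, and we may assume that $d(x,v)\le d(y,v)$. Then $v\ne y$ and $w(x,v)\le w(x,y)=w(y,v)$. If $(x,v)$ is unaffected, we transfer $(y,v)$ to $x$ as before. If it is affected, then it is a translate of $(y,v)$, by comparing lengths. We then transfer $(y,v)$ to $v$, which turns $(x,y)$ into $(v,v)$ and adds $(y,v)$. In neither case does the weight increase. This proves Step 1.

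\smallskip If $F_x$ and $F_y$ meet, they meet on $[x,y]$. So the two cells of a bridge are disjoint, and they are joined by a unique edge, its {\em connecting edge}.

\smallskip\noindent{\bf Step 2.} {\em Distinct bridges $\{x,y\}$ and $\{x,y'\}$ have distinct connecting edges.}

Suppose that both have the connecting edge $e$, and let $v$ be its endpoint outside $F_x$. By Step 1, $G_{xy}=G_{xv}=G_{xy'}$. An element taking $(x,y)$ to $(x,y')$ would fix $x$ and $v$, and hence $y$. An element taking $(x,y)$ to $(y',x)$ would invert $e$. So the two bridges lie in different orbits, and we may replace an entry $(x,y')$ by $(y,y')$ without disconnecting the graph. By (b) and (c) the weight does not increase. The same cells form a frame of least volume for the new network. But $v\in F_y\cap F_{y'}$, which contradicts Step 1.

\smallskip Now take the disjoint union of the cells and add one connecting edge for each bridge. This graph is connected, and by Steps 1 and 2 its natural map to $T$ is locally injective. The map is therefore injective, so the cells are pairwise disjoint.
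\end{proof}

If the cells are pairwise disjoint, then together with the connecting edges they form an invariant subtree. A vertex $v\in F_x$ then determines $x$, so $G_v$ fixes $[x,v]$. Likewise the connecting edge of $\{x,y\}$ has stabilizer $G_{xy}$.

\section{Proof of the inequality}\label{proof}

We first record a standard consequence of Stallings folding \cite{St}, which is also the starting point in \cite{W2}.

\begin{Lemma}\label{elliptic}
If $G$ is generated by $n\ge1$ elements and acts minimally but not freely on $T$, then it has a generating tuple $(g_1,\dots,g_n)$ with $g_1$ elliptic.
\end{Lemma}

\begin{proof}
We may assume that the given generators are hyperbolic. Consider finite connected graphs $Q$ of Betti number $n$ with an epimorphism $\pi_1Q\to G$ and an equivariant map $\tilde Q\to T$ taking edges to edges. A subdivided rose is an example. Choose one with the fewest edges. If the map were locally injective it would be an isomorphism and the action would be free. So two edges with a common origin have the same image. They project to different edges of $Q$, as $G$ acts without inversions. If their ends were distinct in $Q$, folding them would give a smaller graph. Hence they form a closed path in $Q$ that crosses some edge exactly once. This path is part of a basis of $\pi_1Q$, and its image in $G$ is elliptic.
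\end{proof}

\begin{Lemma}\label{collapse}
Let $\mathbb A$ be as in Theorem~\ref{main}. Collapsing a set of edges preserves minimality, the condition on redundant vertices, and $(k,j)$-thinness of the remaining edges. It maps networks to networks and does not increase the weight of any entry.
\end{Lemma}

\begin{proof}
A non-degenerate segment of the collapsed tree lifts to a segment with the same stabilizer and at least the same projective length. So $\ell$ restricts to a height function and thinness is preserved. The image of a segment has no more edges and no smaller stabilizer, hence no larger weight. Minimality is clearly preserved.

Suppose that a subtree $Y$ collapses to a lift of a redundant vertex. Then exactly two edges leave $Y$, and $G_Y$ fixes both. By minimality $T$ is the convex hull of the edges that are not collapsed, so $Y$ is the segment between these two edges. Its vertices thus have stabilizer $G_Y$ and project to redundant vertices of $A$. Hence $\ell(G_Y)=\infty$.
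\end{proof}

By Lemma~\ref{collapse} we may collapse the edges that are omitted from the sum. From now on $m$ is any function such that each edge $e$ is $(k_{m(e)},m(e))$-thin. Give $e\in EA$ the mass $\mu(e)=1/\lambda_{m(e)}$. For a segment $\sigma$ let $\mu(\sigma)$ be the mass of its projection. Put
$$\theta_j=\frac{k_j}{\lambda_j}=2^{-j-1}-\frac1{2\lambda_j}.$$
Since $\lambda_j\ge3\cdot2^j$, we have
\begin{equation}\label{theta}
\theta_j\ge\frac1{\lambda_j},\qquad\qquad\theta_{j-1}-\theta_j\ge\frac1{\lambda_j}\quad(j\ge1).
\end{equation}
In particular $\theta_j$ is decreasing. Let $\sigma$ be short and $j=m(\sigma)$. Then $\sigma$ contains a $(k_j,j)$-thin edge and $\ell(\sigma)>j$, so $pl(\sigma)\le k_j$. All its edges have mass at most $1/\lambda_j$, and therefore
\begin{equation}\label{short}
\mu(\sigma)\le\theta_{m(\sigma)}<w(\sigma).
\end{equation}

\begin{Lemma}\label{count}
If a network of weight $W$ has no short bridge and has a frame with pairwise disjoint cells, then $\mu(EA)\le W$.
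\end{Lemma}

\begin{proof}
By minimality the cells and connecting edges cover $T$. Cut the connecting edges at their midpoints. This cuts $A$ into finite rooted trees, one for each orbit of roots. For an edge or half-edge $f$ of such a tree let $\gamma_f$ be a lift of the path from the root up to and including the edge containing $f$. Its stabilizer is the group of $f$, whose height we denote by $\ell(f)$. The {\em children} of $f$ are the edges and half-edges that follow it. A full edge has the same group as its terminal vertex, so by minimality it has a child.

A half-edge $f$ receives half the mass of its edge and a credit of $2^{-\ell(f)-1}$. By (b) the total credit is at most $W$. Let $s(f)$ be the credit minus the mass, summed over $f$ and all its descendants. Call $f$ {\em settled} if $s(f)$ is at least the mass of the path strictly preceding $f$. We claim:

\smallskip{\em Either $f$ is settled, or $\gamma_f$ is not short and $s(f)\ge\theta_{\ell(f)}$.}

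\smallskip\noindent In both cases $s(f)\ge0$, and summing over the $f$ that start at roots proves the lemma. We prove the claim by induction, starting from the leaves.

If $f$ is a half-edge, then $\gamma_f$ lies in a bridge with the same stabilizer, so it is not short. Thus $m(f)\ge\ell(f)$, which gives $s(f)\ge\theta_{\ell(f)}$.

Let $f$ be a full edge. If one of its children is settled, so is $f$. Otherwise every child $f'$ satisfies $\ell(f')\le m(\gamma_{f'})\le m(\gamma_f)$ and $s(f')\ge\theta_{\ell(f')}$. If $\gamma_f$ is short, then $s(f')\ge\theta_{m(\gamma_f)}\ge\mu(\gamma_f)$ by (\ref{short}), and $f$ is settled.

If $\gamma_f$ is not short, then $j=\ell(f)$ is finite and $\mu(f)\le1/\lambda_j$. All children have height at most $j$. If there are at least two, then $s(f)\ge2\theta_j-1/\lambda_j$. If there is only one, its group is a proper subgroup, since the terminal vertex of $f$ is not redundant. Then $s(f)\ge\theta_{j-1}-1/\lambda_j$. In both cases $s(f)\ge\theta_j$ by (\ref{theta}).
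\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $A$ has an edge. If the action is free, all vertices of $A$ have valence at least 3. Then $\#EA\le3(n-1)$, and all masses are at most $1/3$.

Otherwise choose generators as in Lemma~\ref{elliptic} and a vertex $v$ fixed by $g_1$. The roots $Gv$ and the entries $(v,g_iv)$ for $2\le i\le n$ form a network of weight at most $n-1$. So it suffices to show that every network satisfies $\mu(EA)\le W$.

We use induction on $\#EA$. By Lemmas~\ref{dichotomy} and~\ref{count} we may assume that some entry spans a short segment $\sigma$. Collapse the orbit of $\sigma$. The mass drops by $\mu(\sigma)$ and the weight of the network by at least $w(\sigma)$. We conclude by (\ref{short}), Lemma~\ref{collapse} and induction.
\end{proof}

\section{Edges with large groups}\label{large}

Call a group {\em large} if its order exceeds $C$. Put $\ell(H)=\infty$ if $H$ is large and $\ell(H)=\lfloor\log_2|H|\rfloor$ otherwise. Let $m$ be the constant $M$, and put $c=2^{M+1}k$. A non-degenerate segment is now short if and only if its stabilizer is large, and it then has weight $k/c$. The weight of a non-degenerate segment depends only on its stabilizer and does not increase when the stabilizer grows. Hence any equivariant map from the roots to the vertices of a $G$-tree gives a network of no larger weight.

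\begin{proof}[Proof of the bound in Theorem~\ref{exact}]
The hypotheses are preserved by collapsing, so we may assume that all edge groups are large and that $T$ is not a point. We first note that in this tree and in all its collapses every network satisfies
\begin{equation}\label{rough}
\#EA\le cW.
\end{equation}
Indeed, in the second case of Lemma~\ref{dichotomy} a connecting edge would have a stabilizer that is not large. So there is only one root and the tree is a point. In the first case we collapse the orbit of a short bridge. This removes at most $k$ edges from $A$ and lowers $cW$ by at least $k$, so (\ref{rough}) follows by induction.

Choose generators $a=g_1,g_2,\dots,g_n$ with $a$ fixing a vertex $u$. Note that $G\ne\langle a\rangle$. Form a tree $T^*$ by attaching, for each coset $g\langle a\rangle$, a new edge from $gu$ to a new vertex $g*$. The roots $G*$ and the entries $(*,g_i*)$ for $2\le i\le n$ form a network in $T^*$ of weight at most $n-1$. So it suffices to show that every network in $T^*$ having $*$ as a root satisfies
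$$\#EA\le cW-\lceil k/2\rceil.$$
We prove this for $T$ and its collapses, by induction on $\#EA$. If $T$ is a point, there is still a bridge, since $G\ne\langle a\rangle$. Hence $cW\ge k$.

Otherwise apply Lemma~\ref{dichotomy} to $T^*$. In its second case no edge of $T$ is a connecting edge. By minimality $T$ then lies in a single cell, whose root is fixed by $G$. This is impossible. So we may assume that there is an entry $(x,y)$ with $x\ne y$ and $G_{xy}$ large.

\smallskip\noindent Case 1: $x,y\in T$. Collapse the orbit of $[x,y]$ and use induction, as in the proof of (\ref{rough}).

\smallskip\noindent Case 2: $x=*$ and $y\in T$. Let $u'$ be the fixed vertex of $a$ in $T$ closest to $y$. The large group $G_{xy}\le\langle a\rangle$ fixes $y$ and $ay$, so $2d(y,u')=d(y,ay)\le k$. Map $*$ to $u'$ and collapse the orbit of $[u',y]$. The entry becomes degenerate, and (\ref{rough}) gives $\#EA\le\lfloor k/2\rfloor+cW-k$.

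\smallskip\noindent Case 3: $x=*$ and $y=g*$. Then $H=\langle a\rangle\cap g\langle a\rangle g^{-1}$ is large. If $a$ has finite order, then $\langle a,g\rangle$ normalizes $H$. If $a$ has infinite order, then $\langle a,g\rangle$ commensurates $\langle a\rangle$. In both cases any two points of the orbit $\langle a,g\rangle u$ have a large common stabilizer. So this orbit is bounded and $\langle a,g\rangle$ fixes a vertex $u'\in T$. Mapping $*$ to $u'$ makes the entry degenerate, and (\ref{rough}) gives $\#EA\le cW-k$.
\end{proof}

\section{Examples}\label{examples}

Both families of examples come from the following splittings. They are built by repeatedly folding from both ends of an edge, in the spirit of \cite{Du2}.

\begin{Lemma}\label{tower}
Let $n\ge2$ and $\sum_{i=1}^r2^{-m_i}=n-1$. Put $M=\max m_i$ and let $q\ge1$ be odd. There is a graph of groups $\mathbb B$ with $n$-generated fundamental group, whose graph is a subdivided wedge of $n-1$ circles, such that:
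\begin{enumerate}
\item The edge groups have orders $2^{m_1},\dots,2^{m_r}$.
\item Each vertex group has order $2^{M+1}q$ and a normal cyclic subgroup of order $q$. The group at the base vertex is cyclic.
\item Suppose that $q=3$ and that all $m_i$ equal $M$. Let $V$ be the group at a vertex other than the base, with edge groups $E$ and $E'$. Then the Sylow 2-subgroups of $V$ are not normal, and every subgroup of $E$ that is normal in $V$ lies in $E'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Start with a cyclic group of order $2^{M+1}q$ and $n-1$ loops with trivial groups. We repeatedly replace an edge of order $2^d<2^M$ by two edges of order $2^{d+1}$. This suffices to reach (1): the largest $m_i$, if positive, occurs an even number of times, so the list can be reduced to $n-1$ zeros by merging pairs. We maintain the property that every edge of order less than $2^M$ has an end whose vertex group contains a central involution outside the edge group.

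Let the edge have group $H$ of order $2^d$, and let $\zeta$ be such an involution. Put $H_1=H\times\langle\zeta\rangle$. At the other end Sylow's theorem gives a subgroup $H_2$ containing $H$ with index 2. Put $t=2^{M-d}q$ and $D=\langle\alpha,\beta\mid\alpha^2,\beta^2,(\alpha\beta)^t\rangle$. Define $\chi:D\to\mathbb Z/2$ by $\chi(\alpha)=0$ and $\chi(\beta)=1$, and let
$$V=\{(h,x)\in H_2\times D\mid h\in H\Leftrightarrow\chi(x)=0\}.$$
Embed $H_1$ in $V$ by $h\zeta^i\mapsto(h,\alpha^i)$. Embed $H_2$ by $h\mapsto(h,1)$ for $h\in H$ and $h\mapsto(h,\beta)$ otherwise. The embeddings agree on $H$. Their images generate $V$, since $V/H=D$.

Replace the edge by two edges with groups $H_1$ and $H_2$ that meet in a new vertex with group $V$. With $H_1*_HH_2$ in place of $V$ the fundamental group would be unchanged, so the new group is a quotient of the old one. Condition (2) holds for $V$. If $d+1<M$, then $4$ divides $t$, and $(1,(\alpha\beta)^{t/2})$ is a central involution of $V$ outside $H_1$ and $H_2$.

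For (3) note that edge groups at $V$ only grow in later steps. So $E/H$ and $E'/H$ are subgroups of $D$ of order $2^{M-d}$ that contain reflections, and hence they contain the same rotations. As $3$ divides $t$, no normal 2-subgroup of $D$ contains a reflection. Both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{equality}]
Choose $2r$ distinct odd primes, and let $q$ be the product of their $\kappa$-th powers, where $\kappa=\max_ik_{m_i}$. Take $\mathbb B$ from Lemma~\ref{tower} and assign one of the primes to each end of each edge. Consider the $i$-th edge, with group $E$ and primes $p,p'$, and put $k=k_{m_i}$. Replace it by a path with edge groups
$$EZ_{p^k},\ \dots,\ EZ_p,\ E,\ EZ_{p'},\ \dots,\ EZ_{p'^k}.$$
Here $Z_{p^j}$ and $Z_{p'^j}$ are the subgroups of the indicated orders in the normal cyclic subgroups at the two ends. Each new vertex carries the larger of its two edge groups. The fundamental group is unchanged, and the splitting is minimal and weakly reduced.

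Let the projection of $\sigma$ have more than $k$ edges and contain an edge $e$ of this path. If $e$ is the middle edge, then $|G_\sigma|$ divides $2^{m_i}$. Otherwise the order of the group of $e$ divides, say, $2^{m_i}p^k$. Only $k$ edges have a group of order divisible by $p$, so again $|G_\sigma|$ divides $2^{m_i}$. Thus $e$ is $(k_{m_i},m_i)$-thin, and the sum in Theorem~\ref{main} is at least $\sum_i2^{-m_i}=n-1$. For (\ref{weidmann}) take all $k_j=k$ and all $m_i=\lfloor\log_2C\rfloor$.
\end{proof}

For Theorem~\ref{exact} we need almost malnormal subgroups that contain prescribed finite groups. We use the following case of a result of Hull \cite[Lemma 5.6]{Hu}. Suppose that a group without non-trivial finite normal subgroups acts cocompactly, acylindrically and non-elementarily on a tree. Then it contains arbitrarily many pairwise non-commensurable hyperbolic elements $u$ such that the stabilizer of the axis of $u$ is $\langle u\rangle$.

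\begin{Lemma}\label{malnormal}
Let $U=U_1*_EU_2$ with $E$ finite, $[U_1:E]\ge3$ and $[U_2:E]\ge2$. Let $S$ be the Bass--Serre tree and $N$ the kernel of the action. Given finite subgroups $J_1,\dots,J_r$ containing $N$, there are subgroups $L_i\ge J_i$ such that:
\begin{enumerate}
\item $L_i/N=(J_i/N)*\mathbb Z$, and every subgroup of $L_i$ that fixes a vertex of $S$ is conjugate in $L_i$ into $J_i$.
\item $L_i\cap gL_jg^{-1}$ is finite unless $i=j$ and $g\in L_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Passing to $U/N$ we may assume that $N=1$. By minimality there is then no non-trivial finite normal subgroup. Take $50r$ elements as in Hull's result, and replace them by powers with a common translation length $t$. Their axes lie in distinct orbits. Since edge stabilizers have bounded order, distinct translates of these axes have overlaps of bounded length.

Assign 50 of the elements, say $u_1,\dots,u_{50}$, to the index $i$. Put $h_i=u_1^p\cdots u_{50}^p$ for large $p$, and $\sigma_i=[o_i,h_io_i]$ for a vertex $o_i$ fixed by $J_i$. Up to errors bounded independently of $p$, the segment $\sigma_i$ consists of 50 pieces of length $pt$ that lie on translates of the 50 axes.

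Suppose that $\sigma_i\cap g\sigma_j$ has length at least $4pt$. It then contains two pieces of $\sigma_i$, and each of them has a long overlap with a piece of $g\sigma_j$. For large $p$ the corresponding axes coincide. So $i=j$, and $g$ preserves two distinct axes. A non-trivial element preserving one of the axes is hyperbolic with that axis, so $g=1$.

Let $J_i*\mathbb Z$ act on $S$ by sending the generator of $\mathbb Z$ to $h_i$, and let $L_i$ be its image in $U$. Map the Bass--Serre tree of this HNN extension of $J_i$ equivariantly to $S$ by sending the base edge to $\sigma_i$. Adjacent edges differ by elements with non-trivial image in $U$, so their images overlap in length less than $4pt$. Hence $L_i=J_i*\mathbb Z$. Moreover each element of infinite order in $L_i$ is hyperbolic in $S$, and its axis is a concatenation of subsegments of $L_i$-translates of $\sigma_i$, each of length at least $40pt$.

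A subgroup of $J_i*\mathbb Z$ either is conjugate into $J_i$ or contains an element of infinite order. This gives (1). If $L_i\cap gL_jg^{-1}$ is infinite, then one axis has two such decompositions. So $x\sigma_i$ and $gy\sigma_j$ overlap in length at least $20pt$ for some $x\in L_i$ and $y\in L_j$. Then $i=j$ and $g=xy^{-1}$, which gives (2).
\end{proof}

\begin{proof}[Proof that the bound in Theorem~\ref{exact} is attained]
For $C=1$ this is due to Hill \cite{Hi}, so let $M\ge1$. Take $\mathbb B$ from Lemma~\ref{tower} with $q=3$ and $r=2^M(n-1)$ edges of order $2^M$. We replace each edge by two edges with large groups, without changing the fundamental group. To {\em open} an edge with group $E$, given overgroups $L$ and $L'$ of $E$ at its two ends, means to replace it by two edges with groups $L$ and $L'$ that meet in a new vertex with group $L*_EL'$.

\smallskip\noindent{\bf Passing a vertex.} Consider an edge with group $E$ that ends in an unmodified vertex other than the base. Let $V$ be the group of this vertex and $E'$ the group of its other edge. Suppose that an overgroup $L$ with $[L:E]\ge3$ has been chosen at the initial end. Open the edge using $L$ and a Sylow 2-subgroup $K\ge E$ of $V$. The new vertex group is $U=L*_EK$, and the kernel $N$ of its action on its Bass--Serre tree lies in $E$.

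Lemma~\ref{malnormal} applied to $K\le U$ gives a subgroup $K^+\ge K$. Enlarge the edge group $K$ to $K^+$ and the vertex group $V$ to $V^+=V*_KK^+$. This does not change the fundamental group. The kernel for the amalgam $V^+$ is a finite normal subgroup of $K^+$, so it lies in $N\le E$. It is also normal in $V$, so it lies in $E'$ by Lemma~\ref{tower}(3). Hence Lemma~\ref{malnormal} applies to $E'\le V^+$. It yields an infinite overgroup $L'$ of $E'$, which we choose for the next edge.

\smallskip\noindent{\bf The construction.} All $2n-2$ edge ends at the base vertex carry the same subgroup $E$ of the cyclic base group. Begin with one of them and pass the next vertex, taking for $L$ the subgroup of index 2 in the base group. It has order $3\cdot2^M>C$. Slide the other $2n-3$ ends along the new edge with group $L$ to the vertex $U$. At this vertex apply Lemma~\ref{malnormal} to $K$ and $2n-3$ copies of $E$ simultaneously. This provides $K^+$ and a chosen overgroup for each of these ends. Now go around each circle, passing one vertex after another. Open the last edge of each circle with the two overgroups chosen at its ends.

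We obtain $2r$ edges, all with large groups. The base vertex is the only vertex of valence 1, and its lifts have valence 2. In particular the splitting is minimal.

\smallskip\noindent{\bf Acylindricity.} We claim that at a lift of any other vertex two distinct edges have a common stabilizer $H$ of order at most $2^M$. At a vertex created by opening a last edge this is clear, since distinct vertex stabilizers of an amalgam meet in a conjugate of the amalgamated subgroup.

At a vertex with group $U$ or $V^+$, Lemma~\ref{malnormal} shows that $H$ fixes a vertex in the Bass--Serre tree of that amalgam. If one of the two edge groups was obtained by applying the lemma to a group of order $2^M$, the claim follows from Lemma~\ref{malnormal}(1). This leaves the following cases.

At $U$ the two edges are cosets of $L$ or $K^+$. If $H$ fixes the coset $gK^+$, then by Lemma~\ref{malnormal}(1) it fixes a coset $gxK$ with $x\in K^+$. So $H$ fixes two distinct vertices of the tree of $L*_EK$, and it is conjugate into $E$.

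At $V^+$ both edges are cosets of $K^+$. The path between them in the tree of $V*_KK^+$ passes through a coset of $V$. So $H$ is conjugate into $K\cap vKv^{-1}$ for some $v\in V\setminus K$. As $K$ has index 3 and is not normal in $V$, this group has order at most $2^M$. The claim is proved.

\smallskip A large group therefore fixes at most one edge, or exactly the two edges at a lift of the base vertex. Subdivide the edge at the base vertex into $\lfloor k/2\rfloor$ edges, collapsing it if $k=1$. Subdivide every other edge into $k$ edges. No large group now fixes a segment with more than $k$ edges, and the number of edges is $(2r-1)k+\lfloor k/2\rfloor=2^{M+1}k(n-1)-\lceil k/2\rceil$.
\end{proof}

\end{document}
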